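\documentclass[11pt,a4paper]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\def\ZZ{\mathbb{Z}}
\def\QQ{\mathbb{Q}}
\def\CC{\mathbb{C}}
\def\PP{\mathbb{P}}
\def\KK{\mathbb{K}}
\def\cO{\mathcal{O}}
\def\cJ{\mathcal{J}}
\def\cH{\mathcal{H}}
\def\cE{\mathcal{E}}
\def\cD{\mathcal{D}}
\def\cX{\mathcal{X}}
\def\fd{\mathfrak{d}}
\def\fe{\mathfrak{e}}
\def\fm{\mathfrak{m}}
\def\e{\varepsilon}
\def\dd{\mathrm{d}}
\newcommand{\st}[1]{{}^*{#1}}
\DeclareMathOperator{\dlog}{dlog}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Hom}{Hom}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cond}[thm]{Condition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
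\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{exam}[thm]{Example}

\title[Alexander polynomials and torus decompositions]
{Alexander polynomials and torus decompositions of plane curves with simple singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We describe the Alexander polynomial of a plane curve $\{F=0\}$ with simple singularities, of any degree $d$, up to roots whose order is bounded by an absolute constant. All the other roots, with their multiplicities, come from at most three identities $F=v^2-u^n$ or $F=uv^2-u^n$, defined over extensions of the field of rational functions whose degrees add up to at most three. As a consequence we obtain a version of Oka's conjecture in every degree: an irreducible curve of this kind with a root of large order is of torus type, unless its total Milnor number is asymptotically $\frac34d^2$. New examples show that this exception is necessary.
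\end{abstract}

\maketitle

\section{Introduction}

A recurring theme in the topology of plane curves is that a large fundamental group of the complement should be explained by a pencil. Cogolludo-Agust\'in and Elduque~\cite{CE} proved that the complement of a generic fiber-type curve has one of Oka's groups as its fundamental group, and conversely that a curve with such a group is of fiber-type. This paper concerns the converse when one only knows the Alexander polynomial.

Let $C=\{F=0\}\subset\PP^2$ be a reduced complex curve of degree $d$. Its \emph{Alexander polynomial} $\Delta_C(t)$ is the characteristic polynomial of the monodromy on the first cohomology of the Milnor fiber $\{F=1\}$. Its roots are $d$-th roots of unity, and $\Delta_C(1)=1$ if $C$ is irreducible~\cite{Lib82,Dimca}. We write $\Phi_N$ for the $N$-th cyclotomic polynomial. The curve is of \emph{torus type} $(p,q)$, for coprime $p,q\geq2$, if $F=v^p-u^q$ with $u,v$ homogeneous polynomials.

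\begin{exam}[{\cite{Zariski,Oka}, see also \cite{CE}}]\label{ex:torus}
Let $n\geq 3$ be odd and let $u,v$ be generic forms of degrees $2$ and $n$. The curve $C=\{v^2-u^n=0\}$ is irreducible and its singular points are of type $A_{n-1}$. One has $\pi_1(\PP^2\setminus C)\cong\ZZ_2*\ZZ_n$ and $\Delta_C=(t^n+1)/(t+1)$.
\end{exam}

The case $n=3$ is Zariski's sextic. It raises two questions: which polynomials occur as $\Delta_C$, and whether their roots always come from identities of this kind.

Oka conjectured, and Degtyarev proved~\cite{Degtyarev}, that an irreducible sextic with $\Delta_C\neq1$ is of torus type. In arbitrary degree, Cogolludo-Agust\'in and Libgober~\cite{CL} showed that an irreducible curve with nodes and cusps has $\Delta_C\neq1$ if and only if $F=v^2-u^3$ with $u,v$ rational functions. Their method uses elliptic curves and applies to roots of order $3$, $4$ and $6$. Roots of higher order are related to rational points on twisted Jacobians~\cite{Lib13,Kloosterman}. Such a point gives an identity only over an extension whose degree may be as large as the genus. Pencils have been obtained under additional hypotheses on the Albanese map or the Albanese variety of the cyclic covers~\cite{Kulikov,ACL}, and an example in~\cite{ACL} involving a Jacobian of genus two shows the limits of this approach.

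Here we treat all roots of sufficiently large order for curves with simple (that is, $ADE$) singularities, with no further hypothesis. Let $\KK=\CC(x_0,x_1,x_2)$.

\begin{dfn}\label{def:dec}
Let $n\geq1$. A \emph{decomposition} $\fd$ of $F$ of type $A_{n-1}$, resp.\ $D_{n+1}$, is an identity
$$F=v^2-u^n,\qquad\text{resp.}\qquad F=uv^2-u^n,$$
where $u,v$ are non-zero homogeneous algebraic functions of $x_0,x_1,x_2$ and $u^n$ has weight $d$. Its \emph{degree} is $\deg\fd=[\KK(u,v):\KK]$. The polynomial $\Delta_\fd$ is obtained from $t^n-(-1)^n$, resp.\ $t^n+(-1)^n$, by removing the factors $t\pm1$.
\end{dfn}

Thus $\Delta_\fd$ is, up to factors $t\pm1$, the local Alexander polynomial of the corresponding simple singularity.

\begin{thm}[Main Theorem]\label{thm:main}
There is an absolute constant $N_0$ with the following property. For every reduced plane curve $C=\{F=0\}$ with simple singularities, there are decompositions $\fd_1,\dots,\fd_r$ of $F$, $r\geq0$, such that
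$$\deg\fd_1+\dots+\deg\fd_r\leq3\qquad\text{and}\qquad \Delta_C=\Delta_{\fd_1}\cdots\Delta_{\fd_r}\cdot Q,$$
where $Q$ is a polynomial all of whose roots have order at most $N_0$.
\end{thm}

The number $3$ cannot be lowered.

\begin{exam}[{\cite{Hirano,Cogolludo}}]\label{ex:Hirano}
Let $q(a,b,c)=(b+c-a)^2-4bc$, which is symmetric in $a,b,c$. For odd $n\geq3$, the curve $q(x_0^n,x_1^n,x_2^n)=0$ is irreducible and has $3n$ points of type $A_{n-1}$. It has three evident decompositions, and its Alexander polynomial is $\left((t^n+1)/(t+1)\right)^3$.
\end{exam}

Every product of cyclotomic polynomials with value $1$ at $t=1$ is the Alexander polynomial of an irreducible Hurwitz curve~\cite{KulikovH}. Algebraic curves with simple singularities behave very differently.

\begin{cor}\label{cor:irr}
Let $C$ be an irreducible plane curve with simple singularities. Then
$$\Delta_C=Q\cdot\prod_{i=1}^r\frac{t^{n_i}+1}{t+1},$$
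where $r\leq3$, the $n_i$ are odd, and the roots of the polynomial $Q$ have order at most $N_0$. In particular, for $N>N_0$, the polynomial $\Phi_N$ is the Alexander polynomial of such a curve if and only if $N$ is twice an odd prime.
\end{cor}

The total Milnor number of a curve with simple singularities satisfies $\mu(C)\leq\frac34d^2$ (see Lemma~\ref{lem:class}). Away from this bound no algebraic functions are needed, and we obtain the analogue of Oka's conjecture.

\begin{thm}\label{thm:oka}
For every $c>0$ there is a constant $N(c)$ with the following property. Let $C$ be an irreducible plane curve of degree $d$ with simple singularities and $\mu(C)\leq(\frac34-c)d^2$. If $\Delta_C$ has a root of order $N>N(c)$, then $N=2n$ with $n$ odd, $C$ is of torus type $(2,n)$, and $\pi_1(\PP^2\setminus C)$ surjects onto $\ZZ_2*\ZZ_n$.
\end{thm}

This fails for $c=0$. For every prime $p\geq5$, Example~\ref{ex:new} gives an irreducible curve of degree $2p$ with simple singularities and $\Delta_C=\Phi_{2p}$ for which $F=v^2-u^p$ has no solution, even in rational functions. So the field extensions in the Main Theorem are necessary too.

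The idea of the proof is as follows. A root of large order has many Galois conjugates close to $-1$. They give divergence-free syzygies of the Jacobian ideal of $F$, of degree close to $d/2$. If two of these are independent, the others are combinations of them with coefficients of degree $o(d)$. The vanishing of the divergence then splits into an overdetermined system of linear differential equations for the coefficients. We show that this system has at most three characteristics, and that each integrable one yields a decomposition. The estimates are organized by means of an ultraproduct, in the spirit of~\cite{vdDS}, so the proof gives no explicit value for $N_0$.

Section~\ref{s:prelim} collects what we need about cyclic multiple planes and Jacobian syzygies. Section~\ref{s:char} studies the differential system. The results stated above are proved in Section~\ref{s:main}, which ends with the new examples.

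\section{Preliminaries}\label{s:prelim}

From now on $C=\{F=0\}$ is reduced of degree $d$ with simple singularities, $R=\CC[x_0,x_1,x_2]$, and $E=\sum x_i\partial_i$ is the Euler field. An algebraic function $a\in\overline\KK$ is \emph{homogeneous of weight} $\kappa$ if $Ea=\kappa a$. Fractional powers are only defined up to roots of unity, which will not matter.

Let $P\in\Sing C$, say with $x_0\neq0$. There are analytic coordinates $(x,y)$ at $P$ such that $F=x_0^df(x,y)$, where $f$ is $y^2-x^n$ (type $A_{n-1}$), $xy^2-x^n$ (type $D_{n+1}$), or the normal form of $E_6$, $E_7$ or $E_8$. We denote by $q_x,q_y$ the weights of $x,y$ for which $f$ has weight $1$. In all cases
$$\e_P:=q_x+q_y-\tfrac12>0.$$

\subsection{Cyclic multiple planes}

Let $S_0=\{x_3^d=F\}\subset\PP^3$. Its singular points lie over $\Sing C$ and have equations $x_3^d=f(x,y)$. The weighted blow-up of such a point has a smooth exceptional curve $B_P$ and only cyclic quotient singularities, which are resolved by chains of rational curves~\cite{OW}. Let $S\to S_0$ be the resulting equivariant resolution. The multiplicity of a root $\zeta\neq1$ of $\Delta_C$ is the dimension of the $\zeta$-eigenspace of the covering transformation on $H^1(S,\CC)$, see~\cite{Lib82,Dimca}.

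For a rational number $\e\in(-\frac12,\frac12)$ we always write $\alpha=\frac12-\e$. The \emph{order of $\e$} is the order of the root of unity $e^{2\pi i\alpha}$. Let $W_\e$ be the corresponding eigenspace of $H^0(S,\Omega^1_S)$. It consists of the holomorphic forms $F^\alpha\eta$, where $F^\alpha=x_3^{\alpha d}$ and $\eta$ is a rational $1$-form on $\CC^3$. For a non-constant function $s$, put
$$\omega_\e(s)=s^\e(1+s)^{-1/2}\dlog s.$$

The next lemma is a special case of the theory of local Albanese varieties of~\cite{Lib13}.

\begin{lemma}\label{lem:local}
Let $0\neq\omega\in W_\e$.
\begin{enumerate}
\item The restriction of $\omega$ to some $B_P$ is non-zero, and $\e>0$.
\item If $P$ is of type $A_{n-1}$ or $D_{n+1}$, then $\omega|_{B_P}$ is a constant multiple of $\omega_\e(s_P)$, where $s_P=x^n/f$. If $P$ is of type $E$ and $\e$ has order greater than $30$, then $\omega|_{B_P}=0$.
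\end{enumerate}
Consequently, for $N\geq3$, the multiplicity of $\Phi_N$ in $\Delta_C$ equals $\dim W_\e$ for every $\e\in(0,\frac12)$ of order $N$.
\end{lemma}

\begin{proof}
Since $H^1(S_0,\CC)=0$, the Leray spectral sequence shows that $H^1(S,\CC)$ injects into $\bigoplus_PH^1(B_P,\CC)$. By~\cite{Steenbrink}, the relevant eigenspace of $H^0(B_P,\Omega^1)$ is spanned by the forms
$$f^{\alpha-1}x^jy^i(q_xx\,\dd y-q_yy\,\dd x),\qquad i,j\geq0,\quad (j+1)q_x+(i+1)q_y=1-\alpha .$$
Thus $\e\geq\e_P>0$. In type $E$ the denominator of $\alpha$ is at most $30$. In types $A$ and $D$ we have $q_x+2q_y\geq1$, so $i=0$. In these two types
$$q_xx\,\dd y-q_yy\,\dd x=-\frac{xf}{nf_y}\dlog s_P,$$
and $f_y$ equals $2\sqrt{f+x^n}$, resp.\ $2\sqrt{x}\sqrt{f+x^n}$. This gives (2). The last assertion follows from the Hodge decomposition and $W_{-\e}=0$.
\end{proof}

\subsection{Decompositions and pencils}\label{sec:dec}

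Let $X\in\overline\KK$ be homogeneous of weight $d$, with $X/F$ non-constant. Define
$$I(X)=\{\e\in\QQ: X^\e\sqrt{F+X}\in\KK(X)\}.$$
The group $\{\e\in\QQ:X^\e\in\KK(X)\}$ equals $\frac1n\ZZ$ for some $n\geq1$. If $I(X)$ is not empty, it is a coset of this group and $2I(X)\subset\frac1n\ZZ$. Put $u=X^{1/n}$. There are two possibilities:
\begin{itemize}
\item $I(X)=\frac1n\ZZ$, and $F=v^2-u^n$ with $v=\sqrt{F+X}\in\KK(X)$;
\item $I(X)=\frac1{2n}+\frac1n\ZZ$, and $F=uv^2-u^n$ with $v=\sqrt{(F+X)/u}\in\KK(X)$.
\end{itemize}
In both cases $X$ defines a decomposition $\fd$ of degree $[\KK(X):\KK]$. The roots of $\Delta_\fd$ are simple, and they are the numbers $e^{\pm2\pi i\alpha}$ with $\e\in I(X)\cap(0,\frac12)$.

\begin{lemma}\label{lem:trace}
If $\e\in I(X)\cap(0,\frac12)$, then
$$F^\alpha\Tr_{\KK(X)/\KK}\left(X^\e(F+X)^{-1/2}\dlog(X/F)\right)\in W_\e .$$
This form is a sum of determinations of $\omega_\e(X'/F)$, one for each conjugate $X'$ of $X$.
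\end{lemma}

\begin{proof}
The second assertion is clear, and shows that the form is a rational $1$-form on $S$. A local primitive of $\omega_\e(s)$ has the positive exponents $\e,\frac12,\alpha$ at $s=0,-1,\infty$. Hence $\omega_\e(s)$ is holomorphic on a compact curve covering the $s$-line. So our form becomes holomorphic on a smooth projective surface generically finite over $S$, and therefore it is holomorphic on $S$.
\end{proof}

The following lemma deals with forms that come from a single curve (cf.~\cite{Kulikov}).

\begin{lemma}\label{lem:pencil}
Let $\omega_1\in W_{\e_1}$ and $\omega_2\in W_{\e_2}$ be non-zero, with $\e_1\neq\e_2$ and $\omega_1\wedge\omega_2=0$. Suppose that $\e_1$ has order greater than $30$, or that $C$ has no points of type $E$. Then there is a homogeneous polynomial $X$ of degree $d$, with $X/F$ non-constant, such that for all $\e$, every $\omega\in W_\e$ with $\omega\wedge\omega_1=0$ is a constant multiple of $\omega_\e(X/F)$.
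\end{lemma}

\begin{proof}
By the Castelnuovo--de Franchis theorem there is a fibration $\varphi:S\to B$ onto a curve of genus at least $2$ such that all holomorphic forms proportional to $\omega_1$ are pulled back from $B$. By Lemma~\ref{lem:local}, some $B_P$ dominates $B$, and every such $P$ is of type $A$ or $D$. On such a curve $B_P$ the function $s=s_P$ satisfies
\begin{equation}\label{eq:s}
\dlog s=\frac{\dlog(\omega_2/\omega_1)}{\e_2-\e_1},\qquad
\frac{s}{1+s}=2\e_1-2\,\frac{\dlog(\omega_1/\dlog s)}{\dlog s}.
\end{equation}
Hence $s_P$ is the pull-back of a function $s\in\CC(B)$ which does not depend on $P$. The formulas do not change when the $\omega_i$ are multiplied by constants. So $s\circ\varphi$ is invariant under the covering group, and we regard $s$ as a rational function on $\PP^2$. Each $\omega$ as in the statement is a constant multiple of $\omega_\e(s)$, because this can be checked on $B_P$.

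It remains to see that $X=sF$ is a polynomial. Let $\Gamma$ be a component of the polar divisor of $s$. It meets the zero divisor at some point $P$. Then $\varphi$ does not descend to $S_0$ near the points over $P$, so $P\in\Sing C$. As $\varphi$ contracts rational curves, it does descend to the weighted blow-up, and $B_P$ must dominate $B$. On the weighted blow-up the zeros and poles of $s$ are disjoint. Hence the weighted initial forms at $P$ of the numerator and the denominator of $s$ are coprime. Their quotient is $x^n/f$, so the second one divides $f$ and is square-free. Thus $s$ has a simple pole along $\Gamma$.

Finally, $s^{\e_1}(1+s)^{-1/2}F^{-\alpha_1}\in\KK$ because $\omega_1\in W_{\e_1}$. If $\Gamma\not\subset C$, this function would have order $\alpha_1\notin\ZZ$ along $\Gamma$. So $\Gamma\subset C$.
\end{proof}

\subsection{Jacobian syzygies}\label{sec:syz}

We identify $1$-forms and vector fields on $\CC^3$ with triples of functions and use the notation of vector calculus. Let $J\subset R$ be the ideal generated by the entries of $\nabla F$, and let $J^{\rm sat}$ be its saturation. These entries have no common factor, since $C$ is reduced. If $\theta,\theta'$ are regular vector fields orthogonal to $\nabla F$, we can therefore write
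$$\theta\times\theta'=\langle\theta,\theta'\rangle\nabla F$$
with $\langle\theta,\theta'\rangle$ regular. For any third such field $\sigma$, Cramer's rule gives
\begin{equation}\label{eq:cramer}
\langle\theta,\theta'\rangle\,\sigma=\langle\sigma,\theta'\rangle\,\theta+\langle\theta,\sigma\rangle\,\theta'.
\end{equation}

Over a singular point $P$ we use the coordinates $(x,y,x_0)$ and the fields
$$e=q_xx\partial_x+q_yy\partial_y-\tfrac1dx_0\partial_{x_0},\qquad e'=f_y\partial_x-f_x\partial_y .$$
Locally $J=(f_x,f_y)$, and $f_x,f_y$ is a regular sequence. Hence every regular field $\theta$ with $\theta(F)=0$ can be written as
\begin{equation}\label{eq:ab}
\theta=ae+be',\qquad a=-d\cdot\theta(x_0)/x_0,\qquad\text{and then}\quad \dv\theta\equiv e(a)+a\dv e \pmod J.
\end{equation}
Let $\fm=(x,y)$, and let $\cH\supset J$ be the ideal generated by the second derivatives of $F$. The normal forms show that locally
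\begin{equation}\label{eq:ade}
y\,\fm^8\subset J\qquad\text{and}\qquad\fm^8\subset\cH .
\end{equation}

For $\omega=F^\alpha\eta$ put $\theta(\omega)=\nabla F\times\eta$. In particular,
\begin{equation}\label{eq:thetaX}
\theta(\omega_\e(X/F))=X^\e\theta_X,\qquad\text{where}\quad\theta_X:=\frac{\nabla F\times\nabla\log X}{\sqrt{F+X}} .
\end{equation}
Since $E\cdot\eta=0$, we have $E\times\theta(\omega)=-d\cdot F\eta$. So $\theta(\omega)$ determines $\omega$, and two forms are proportional if and only if their fields are. This description of the cohomology by syzygies is well known, see~\cite{Dimca,DS}.

\begin{lemma}\label{lem:syz}
Let $\omega\in W_\e$, $\omega'\in W_{\e'}$, $\theta=\theta(\omega)$ and $\theta'=\theta(\omega')$.
\begin{enumerate}
\item The entries of $\theta$ are homogeneous polynomials of degree $(\frac12+\e)d-2$, and $\dv\theta=0$. The polynomial $\langle\theta,\theta'\rangle$ is homogeneous of degree $(\e+\e')d-3$.
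\item If $P\in\Sing C$ and $\e_P\notin\{\e,\e'\}$, then $\langle\theta,\theta'\rangle$ vanishes at $P$.
\item $\langle\theta,\theta'\rangle J^{\rm sat}\subset J$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) As $\omega$ is holomorphic and $0<\alpha<1$, the form $\eta$ has at most logarithmic poles along the smooth part of $\{F=0\}$ and no other poles. Hence $\dd F\wedge\eta$ is regular. As $\omega$ is closed, $\dd\eta=-\alpha\dlog F\wedge\eta$. So $\dd F\wedge\eta$ is closed, which means $\dv\theta=0$. The degrees follow from homogeneity.

(2) Write $\theta=ae+be'$ and $\theta'=a'e+b'e'$. The function $a$ has weight $(\frac12+\e)d-3$. On the line $x=y=0$ we have $\dv e=q_x+q_y-\frac3d$, so \eqref{eq:ab} gives $0=\dv\theta=(\e_P-\e)a$ there. Hence $a$ and $a'$ vanish on this line, and so does $\langle\theta,\theta'\rangle=(ab'-a'b)\langle e,e'\rangle$.

(3) We may assume $g=\langle\theta,\theta'\rangle\neq0$. An element $c\in J^{\rm sat}$ can be written locally on $U=\CC^3\setminus\{0\}$ as $v\cdot\nabla F$. By~\eqref{eq:cramer}, the class of $gv$ in the cokernel of the injective map $(\theta,\theta'):\cO_U^2\to\cO_U^3$ does not depend on $v$. Since $H^1(U,\cO_U)=0$, this section lifts to some $v_0\in R^3$, and $gc=v_0\cdot\nabla F$.
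\end{proof}

Recall that the \emph{class} of a reduced curve is the number of smooth points whose tangent line passes through a given general point.

\begin{lemma}\label{lem:class}
One has $\mu(C)\leq\frac34d^2$, and the class of $C$ is at least $\frac14d^2-d-2\,\#\Sing C$.
\end{lemma}

\begin{proof}
For even $d$, the minimal resolution of the double plane branched along $C$ has $h^{1,1}=\frac34d^2-\frac32d+2$ and Picard number greater than $\mu(C)$, see~\cite{Persson}. For odd $d$, apply this to the union of $C$ and a general line. This gives the first bound. The class equals $d(d-1)-\sum_P(\mu_P+m_P-1)$ by Pl\"ucker's formula, and the multiplicities $m_P$ are at most $3$.
\end{proof}

\section{Characterization of the forms with eigenvalue close to $-1$}\label{s:char}

\subsection{Small functions}\label{sec:small}

Fix a sequence of curves $C_\nu=\{F_\nu=0\}$ with simple singularities and degrees $d_\nu\to\infty$, and a non-principal ultrafilter on the set of indices. ``Almost all'' refers to this ultrafilter, and a star denotes an ultrapower. In this section and the next, $C$, $F$, $d$, $J$, $W_\e$ (for $\e\in\st\QQ$), and so on, denote the classes of the corresponding sequences. By \L o\'s's theorem, the results of Section~\ref{s:prelim} apply to them. The words ``finite'' and ``finitely many'' keep their ordinary meaning. We write $o(d)$ for a number whose quotient by $d$ is infinitesimal, and similarly $o(d^2)$.

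\begin{rem}\label{rem:equi}
An interval of length $\ell$ contains $\ell\phi(N)+O(2^{j})$ reduced fractions with denominator $N$, where $j$ is the number of prime factors of $N$, and $2^j/\phi(N)\to0$. So for every infinite $N\in\st\ZZ_{>0}$ there are infinitely many infinitesimal $\e>0$ of order $N$. Conversely, a non-zero infinitesimal $\e$ has infinite order.
\end{rem}

A polynomial in $\st R$ is \emph{small} if its degree is $o(d)$. Let $k\subset\st{\overline\KK}$ be the algebraic closure of the field of quotients of small polynomials. It is stable under the derivations $\partial_i$, and its field of constants is $\st\CC$. By Gauss's lemma, every element of $k\cap\st\KK$ is a quotient of small polynomials. Apply this to the coefficients of the minimal polynomial over $\st\KK$ of a non-zero homogeneous $c\in k$. It follows that $c$ has weight $o(d)$, and that it becomes integral over $\st R$ after multiplication by a small homogeneous polynomial.

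Let $\cO$ be the graded ring generated by the homogeneous elements of $\st R$ and by the homogeneous elements of $k$ with weight in $\st\ZZ$. The non-zero generators of the second kind are units, and $\cO$ is stable under the $\partial_i$. Let $\cJ\subset\cH$ be the ideals of $\cO$ generated by the first, resp.\ second, derivatives of $F$. Comparing degrees, we get the following facts about homogeneous elements.
\begin{enumerate}
\item[(W1)] A non-zero element of $\cO$ has weight at least $-o(d)$. If its weight is $o(d)$, it lies in $k$.
\item[(W2)] An element of $\cJ$ of weight $\frac d2+o(d)$ is zero. An element of $\cJ$ of weight $d+o(d)$ equals $v\cdot\nabla F$ for some homogeneous $v\in k^3$.
\end{enumerate}

\begin{rem}\label{rem:Rprime}
By the primitive element theorem, finitely many elements of $\cO$ lie, after multiplication by a small homogeneous polynomial, in a ring $R'=\st R[\tau]$, where $\tau\in k\cap\cO$ is homogeneous and integral over $\st R$. The ring $R'$ is a free graded $\st R$-module of some finite rank $m$. The discriminant $\delta$ of $\tau$ is a small polynomial, and $\delta\,\partial_iR'\subset R'$.
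\end{rem}

For the rest of this section we assume the following.

\begin{cond}\label{cond}
There are infinitesimal $\e_1,\dots,\e_4$ with $\{\e_1,\e_2\}\cap\{\e_3,\e_4\}=\emptyset$, and forms $\omega_i\in W_{\e_i}$, such that $\omega_1\wedge\omega_2\neq0$ and $\omega_3\wedge\omega_4\neq0$.
\end{cond}

Put $\theta_i=\theta(\omega_i)$ and $g=\langle\theta_1,\theta_2\rangle\langle\theta_3,\theta_4\rangle$. By Lemma~\ref{lem:syz}, $g$ is a non-zero small polynomial which vanishes on $\Sing C$, and $gJ^{\rm sat}\subset J$. Intersecting $\{g=0\}$ with a general polar curve, we obtain
\begin{equation}\label{eq:few}
\#\Sing C=o(d^2).
\end{equation}

\begin{lemma}\label{lem:mu}
One has $\mu(C)=\frac34d^2+o(d^2)$.
\end{lemma}

\begin{proof}
Let $\theta$ be $\theta_1$ divided by the greatest common divisor of its entries. This divisor divides $\langle\theta_1,\theta_2\rangle$, so $\theta$ has degree $a=\frac d2+o(d)$. The kernel $T$ of $\nabla F:\cO_{\PP^2}^3\to\cO_{\PP^2}(d-1)$ is a vector bundle with $c_1=1-d$ and $c_2=(d-1)^2-\mu(C)$. The section $\theta$ of $T(a)$ has a finite zero scheme, of length
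$$(d-1)^2-\mu(C)-a(d-1)+a^2.$$
This scheme lies on $\{\langle\theta,\theta_2\rangle=0\}$ and on the curve defined by a general combination of the entries of $\theta$. By B\'ezout's theorem its length is $o(d^2)$.
\end{proof}

The local structure of simple singularities enters through parts (2) and (3) of the next lemma.

\begin{lemma}\label{lem:ann}
Let $c\in\cO$ be homogeneous.
\begin{enumerate}
\item If $\rho$ is a quotient of homogeneous elements of $\cO$ and $\rho\nabla F\in\cO^3$, then $\rho\in\cO$.
\item If $c\,\cH\subset\cJ$, then $c\in\cJ$.
\item Let $w\in\cO^3$ be homogeneous with $w\cdot\nabla F=0$. If the entries of $cw$ lie in $\cJ$, then $c\dv w\in\cJ$.
\end{enumerate}
\end{lemma}

\begin{proof}
The statements are unaffected if $\rho$, $c$ or $w$ is multiplied by a non-zero small homogeneous polynomial. So we may assume that the hypotheses hold in a ring $R'$ as in Remark~\ref{rem:Rprime}, and argue with a fixed index $\nu$.

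Part (1) follows by writing $\rho$ in the basis $1,\tau,\dots,\tau^{m-1}$, because the entries of $\nabla F$ are coprime.

For $P\in\Sing C$, let $A=\CC(x_0)[[x,y]]$ be the completed local ring of $R$ at the homogeneous prime of $P$, and let $A'=A\otimes_RR'$. An element of $R'$ that lies in $JA'$ for every $P$ lies in $J^{\rm sat}R'$, so its product with $g$ lies in $JR'$. In (2) we have $g^8c\in JA'$ by~\eqref{eq:ade}, and we are done.

In (3) it suffices to show that $g^8\delta^2c\dv w\in JA'$. Since $\delta\dv w\in A'$, this follows from~\eqref{eq:ade} if $y$ divides $\delta$ in $A$. Suppose it does not. As in~\eqref{eq:ab}, $w=ae+be'$ with $a,b\in A'$. Here $ca\in JA'$, and
$$\delta\dv w\equiv\delta e(a)\pmod{aA'+JA'}.$$
The ring $B=A'/yA'$ is an order in a product of finite extensions of $\CC(x_0)((x))$. Its normalization $\widetilde B$ is a product of complete discrete valuation rings, and $\delta\widetilde B\subset B$. The field $e$ induces the derivation $q_xx\partial_x-\frac1dx_0\partial_{x_0}$ of $\CC(x_0)((x))$. On Puiseux series in $x$ with coefficients algebraic over $\CC(x_0)$, this derivation does not lower the order. Hence $e(a)\in a\widetilde B$ modulo $y$, and so $\delta e(a)\in aA'+yA'$. Since $g^8y\in JA$, the claim follows.
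\end{proof}

\subsection{Characteristic pairs}

Let $\cE=k\theta_1+k\theta_2$. By~\eqref{eq:cramer} and Lemma~\ref{lem:syz}, $\cE$ contains $\theta(W_\e)$ for every infinitesimal $\e$. Among the six entries of $\theta_1,\theta_2$, choose a basis $b_1,\dots,b_l$ of their $k$-span. Then
\begin{equation}\label{eq:sigma}
\lambda\cdot(\psi_1\theta_1+\psi_2\theta_2)=\sum_jb_j\,\sigma_j(\lambda,\psi)
\end{equation}
for certain bilinear forms $\sigma_j$ on $k^3\times k^2$. Applying $E$ to the relations among the entries shows that the coefficients of the $\sigma_j$ are homogeneous, with the weights dictated by~\eqref{eq:sigma}.

\begin{dfn}
A \emph{characteristic pair} $(\lambda,w)$ consists of non-zero $\lambda\in k^3$ and $w\in\cE$, each taken up to a factor in $k^*$, such that $\lambda\cdot w=0$.
\end{dfn}

The characteristic pairs are the points of the subscheme $\Xi\subset\PP^2_k\times\PP^1_k$ defined by the $\sigma_j$. After rescaling $\psi_2$ and the $\sigma_j$ by powers of $x_0$, this scheme is defined over the algebraically closed field $k^0\subset k$ of elements of weight zero. Its $k^0$-points are represented by homogeneous $\lambda,w\in\cO^3$.

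\begin{lemma}\label{lem:three}
Every characteristic pair satisfies $\lambda\cdot E\neq0$. There are at most three characteristic pairs, and each of $\lambda$ and $w$ determines the other.
\end{lemma}

\begin{proof}
Suppose that some pair has $\lambda\cdot E=0$. By the Nullstellensatz there is such a pair over $k^0$. We take its entries homogeneous and in a ring $R'$ of rank $m$ as in Remark~\ref{rem:Rprime}. The vector $z=E\times w$ has weight $\frac d2+o(d)$. It is non-zero, since $w\cdot\nabla F=0\neq E\cdot\nabla F$. Moreover
$$\lambda\times z=0,\qquad\nabla F\times z=-d\cdot Fw.$$
Choose non-zero entries $\lambda_i$ and $z_j$, and let $\Nm$ be the norm of $R'$ over $\st R$. Let $C'$ be the union of those components $\{G=0\}$ of $C$ for which $G\nmid\delta\Nm(\lambda_i)$ and $G^m\nmid\Nm(z_j)$. Then $\deg C'\geq\frac d2-o(d)$.

Over a general point of the cone over any component of $C'$, the cover defined by $R'$ is \'etale, $\lambda$ is non-zero on every sheet, and $z$ is non-zero on some sheet. On that sheet $\lambda$ is proportional to $\nabla F$. Hence, for a general constant vector $v$, the small polynomial $\Nm(\lambda\cdot v)$ vanishes on no component of $C'$, but it vanishes at each smooth point of $C'$ whose tangent passes through $[v]$. So the class of $C'$ is $o(d^2)$. But $C'$ has simple singularities, and its class is at least $\frac1{16}d^2-o(d^2)$ by Lemma~\ref{lem:class} and~\eqref{eq:few}. This proves the first assertion.

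If $w$ were orthogonal to two independent vectors of $k^3$, some combination of them would be orthogonal to $E$, which we have just excluded. If $\lambda$ were orthogonal to all of $\cE$, then $\lambda=\rho\nabla F$, and we may take $\lambda$ of weight zero. Then $\rho\in\cO$ by Lemma~\ref{lem:ann}(1), against (W1). So $\Xi$ injects into $\PP^2_k$, with closed image disjoint from a line. Thus $\Xi$ is finite. It is a linear section of the Segre threefold, which has degree $3$, so it has at most three points.
\end{proof}

In particular all characteristic pairs are defined over $k^0$. Fix one, with $\lambda$ and $w$ homogeneous, normalized by $\lambda\cdot E=d$. Choose a homogeneous $w'\in\cE$ with $w\times w'=\nabla F$, and put
$$h=\lambda\cdot w',\qquad\zeta=\tfrac1d\,w\times E.$$
The element $h\in\cO$ is non-zero, has weight $\frac d2+o(d)$, and is determined by the pair up to $k^*$. Expanding triple products gives
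\begin{equation}\label{eq:basic}
\lambda\times\nabla F=hw,\qquad\lambda\times\zeta=w,\qquad\nabla F=F\lambda+h\zeta.
\end{equation}
Let $(w)\subset\cO$ be the ideal generated by the entries of $w$. From $\nabla F=w\times w'$, the first identity, and the derivatives of the last one, we get
\begin{equation}\label{eq:ideals}
h\cdot(w)\subset\cJ\subset(w),\qquad\cH\subset(h)+(w).
\end{equation}

\begin{lemma}\label{lem:h}
With this notation:
\begin{enumerate}
\item $h^2\notin(w)$;
\item $F\notin(h)$;
\item $\nabla h\notin h\cdot k^3$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Otherwise $h\cH^2\subset\cJ$ by~\eqref{eq:ideals}. Applying Lemma~\ref{lem:ann}(2) twice gives $h\in\cJ$, against (W2).

(2) Otherwise $h^{-1}\nabla F\in\cO^3$ by~\eqref{eq:basic}. So $h^{-1}\in\cO$ by Lemma~\ref{lem:ann}(1), against (W1).

(3) Otherwise the derivatives of the last identity in~\eqref{eq:basic} give $\cH\subset(h)+\cJ$. Then $(w)\cH\subset\cJ$, so $(w)\subset\cJ$ by Lemma~\ref{lem:ann}(2), against (W2).
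\end{proof}

We call the pair \emph{closed} if $\curl\lambda=0$ for the normalized $\lambda$. The next result is the step that produces decompositions.

\begin{prop}\label{prop:X}
For a closed characteristic pair there is a unique $X\in\cO$ such that
$$X\neq0,\qquad\nabla X=X\lambda,\qquad F+X\in k^*h^2.$$
It is homogeneous of weight $d$, $X/F$ is not constant, $\theta_X\in k^*w$, and $\dv\theta_X=0$.
\end{prop}

\begin{proof}
By~\eqref{eq:ideals} and Lemma~\ref{lem:ann}(3), $h\dv w\in\cJ$. By (W2) there is a homogeneous $v\in k^3$ with
$$h\dv w=v\cdot\nabla F=(v\cdot\lambda)F+h\,v\cdot\zeta .$$
Lemma~\ref{lem:h}(2) forces $v\cdot\lambda=0$. So $\dv w=\gamma\cdot w$, where $\gamma=\frac1dE\times v\in k^3$ has weight $-1$.

Since $\lambda$ is closed, $hw=\lambda\times\nabla F$ is divergence-free. This says that $\nabla h+h\gamma$ is orthogonal to $w$, so
$$\nabla h+h\gamma=\rho\zeta+\rho'\lambda$$
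for some functions $\rho,\rho'$. The scalar product with $E$ shows that $\rho'\in kh$. The cross product with $\lambda$ shows that $\rho w\in\cO^3$, and hence $\rho\nabla F\in\cO^3$. As $\rho$ is homogeneous of weight $o(d)$, Lemma~\ref{lem:ann}(1) and (W1) give $\rho\in k$. Thus $\nabla h\in\rho\zeta+h\cdot k^3$, and $\rho\neq0$ by Lemma~\ref{lem:h}(3).

Put $G=h^2/(2\rho)$ and $X=G-F$. Both have weight $d$, and for some homogeneous $\beta\in k^3$,
$$\nabla G=h\zeta+G\beta,\qquad\nabla X=G\beta-F\lambda .$$
Take the curl of the second identity and then the scalar product with $\lambda$. The result is
$$0=h\,w\cdot\beta+G\,\lambda\cdot\curl\beta .$$
So $(\lambda\cdot\curl\beta)\,h\in(w)$. By Lemma~\ref{lem:h}(1), $\lambda\cdot\curl\beta=0$, and therefore $w\cdot\beta=0$. By Lemma~\ref{lem:three}, $\beta\in k\lambda$. Hence $\nabla X$ is proportional to $\lambda$, and Euler's formula gives $\nabla X=X\lambda$.

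Lemma~\ref{lem:h}(2) shows that $X\neq0$. Any other solution is $cX$ with $c$ constant, and $c\neq1$ would give $F\in kh^2$, which is excluded for the same reason. Finally, $\nabla F\times\nabla\log X=-hw\neq0$. So $X/F$ is not constant, and $\theta_X=-hw/\sqrt G\in k^*w$. This field is divergence-free because it equals $2\nabla\sqrt{F+X}\times\nabla\log X$.
\end{proof}

Let $(\lambda_i,w_i)$, $i=1,\dots,r$, be the closed characteristic pairs, where $r\leq3$. Let $h_i$ and $X_i$ be the corresponding functions.

\begin{lemma}\label{lem:indep}
The fields $X_i^\e\theta_{X_i}$, $i=1,\dots,r$, are linearly independent over $\st\CC$ for all $\e\in\st\QQ$ with at most one exception. The exception is not a non-zero element of $\QQ$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:three}, the fields $\theta_{X_i}\in\cE$ are pairwise non-proportional. So a relation requires $r=3$. In that case the $\theta_{X_i}$ satisfy a unique relation up to a factor, with coefficients in $k^*$. For an exceptional $\e$, the function $(X_1/X_2)^\e$ is thus a constant multiple of a fixed element of $k^*$. Both assertions follow once we know that $X_1/X_2\notin k$.

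Now $h_2\in k^*(\lambda_2\cdot w_1)$ and $F\in\cJ$, so $X_2\in(w_1)$. If $X_1\in kX_2$, then $F+X_1\in(w_1)$, against Lemma~\ref{lem:h}(1).
\end{proof}

\subsection{The divergence equation}

Let $\cD=k[\partial_0,\partial_1,\partial_2]$ be the ring of differential operators over $k$, filtered by order, so that $\gr\cD=k[\xi_0,\xi_1,\xi_2]$. A finitely generated $\cD$-module $M$ has a characteristic variety in $k^3$, namely the support of $\gr M$ for a good filtration. It is contained in $\{0\}$ if and only if $\dim_kM<\infty$. For modules whose characteristic varieties have dimension at most one, the multiplicity along a line is additive in exact sequences. We also use Gabber's theorem~\cite{Gabber}, which holds over any filtered $\QQ$-algebra with commutative Noetherian graded ring: the radical of the annihilator of $\gr M$, and hence each of its minimal primes, is closed under the Poisson bracket.

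\begin{prop}\label{prop:span}
For all but finitely many infinitesimal $\e$, every $\theta\in\theta(W_\e)$ is a linear combination of the fields $X_i^\e\theta_{X_i}$ with coefficients in $\st\CC$.
\end{prop}

\begin{proof}
Since $\theta_1$ and $\theta_2$ are divergence-free,
$$\dv(\psi_1\theta_1+\psi_2\theta_2)=\theta_1\cdot\nabla\psi_1+\theta_2\cdot\nabla\psi_2=\sum_jb_j\,\sigma_j(\partial,\psi),$$
where the coefficients of $\sigma_j$ are written to the left of the derivations. Let $M$ be the $\cD$-module with two generators $m_1,m_2$ and relations $\sigma_j(\partial,m)=0$. The $b_j$ are independent over $k$, so
$$\Hom_\cD(M,k)=\{\theta\in\cE:\dv\theta=0\}.$$

\emph{Step 1: the characteristic variety of $M$.} The module $\gr M$ is a quotient of the $k[\xi]$-module $\overline M$ with two generators and relations $\sigma_j(\xi,m)=0$. Away from the origin, the support of $\overline M$ consists of the lines $k\lambda$ with $(\lambda,w)\in\Xi$. Since $\lambda$ determines $w$, the sheaf on $\PP^2_k$ defined by $\overline M$ is cyclic at $[\lambda]$, and its length there is that of $\Xi$ at $(\lambda,w)$.

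This length is one. Indeed, a tangent vector to $\Xi$ over $k^0$ is given by homogeneous $\lambda'\in k^3$ and $c\in k$ with $\lambda'\cdot w+\lambda\cdot cw'=0$. Then $ch\in(w)$, so $c=0$ by Lemma~\ref{lem:h}(1). Hence $\lambda'\in k\lambda$ by Lemma~\ref{lem:three}, and the tangent vector is zero.

Suppose that $k\lambda$ lies in the characteristic variety of $M$. By Gabber's theorem, the space $\lambda^\perp\subset k^3$ of vector fields orthogonal to $\lambda$ is closed under the Lie bracket. That is, $\lambda\wedge\dd\lambda=0$. The normalized $1$-form $\lambda$ is invariant under $E$ and has constant value on $E$, so $\iota_E\dd\lambda=0$. Contracting $\lambda\wedge\dd\lambda$ with $E$ gives $\dd\lambda=0$. We conclude that the only lines in the characteristic variety of $M$ are among $k\lambda_1,\dots,k\lambda_r$, and that their multiplicities are at most one.

\emph{Step 2: comparison with a direct sum.} Let $M_i=\cD/\cD\lambda_i^\perp$. As $\lambda_i^\perp$ is closed under the bracket, the Poincar\'e--Birkhoff--Witt theorem shows that $\gr M_i$ is the coordinate ring of the line $k\lambda_i$.

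Write $\theta_{X_i}=\psi_1\theta_1+\psi_2\theta_2$. The operator $f\mapsto\sigma_j(\partial,f\psi)$ has no term of order zero, because $\dv\theta_{X_i}=0$. It is a vector field in $\lambda_i^\perp$, because $\sigma_j(\lambda_i,\psi)=0$. So $m_a\mapsto\psi_a$ defines a homomorphism $M\to M_i$, which is surjective since $\psi\neq0$. Consider
$$\varphi:M\longrightarrow M_1\oplus\dots\oplus M_r .$$
Its image has multiplicity at least one along each $k\lambda_i$. By Step 1 and additivity, $\ker\varphi$ and $\operatorname{coker}\varphi$ are finite-dimensional over $k$.

\emph{Step 3: homogeneous solutions.} Let $\kappa_a$ be the degree of $\theta_a$. By homogeneity of the relations, $m_a\mapsto(E+\kappa_a)m_a$ defines an endomorphism $\fe$ of $M$. On $\Hom_\cD(M,k)$ it acts by applying $E$ to the entries of a field. Since $\theta_{X_i}$ has weight $\frac d2-2$, the map $\varphi$ intertwines $\fe$ with the endomorphisms $1\mapsto E+\frac d2-2$ of the $M_i$, which we also call $\fe$. The endomorphisms of a $\cD$-module of finite dimension over $k$ form a finite-dimensional algebra over the constants. So there is a non-zero polynomial $\pi$ over $\st\CC$, of finite degree, such that $\pi(\fe)$ annihilates $\ker\varphi$ and $\operatorname{coker}\varphi$.

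Let $\e$ be infinitesimal, put $\kappa=(\frac12+\e)d-2$, and suppose that $\pi(\kappa)\neq0$. This excludes finitely many $\e$. A field $\theta\in\theta(W_\e)$ corresponds to a homomorphism $\chi:M\to k$ with $\chi\circ\fe=\kappa\chi$. Then $\chi$ vanishes on $\ker\varphi$, so it is defined on the image of $\varphi$. The map $\pi(\kappa)^{-1}\chi\circ\pi(\fe)$ extends it to $\bigoplus M_i$, with the same eigenvalue $\kappa$. This means that
$$\theta=\sum_if_i\theta_{X_i},$$
where $f_i\in k$ is annihilated by $\lambda_i^\perp$ and has weight $\e d$. Hence $\nabla f_i=\e f_i\lambda_i$, and $f_i$ is a constant multiple of $X_i^\e$.
\end{proof}

\section{Main Theorem}\label{s:main}

We first prove the limit form of the Main Theorem~\ref{thm:main}. Condition~\ref{cond} is no longer assumed.

\begin{prop}\label{prop:limit}
In the setting of Section~\ref{sec:small}, suppose that $\Delta_C$ has a root of infinite order. Then there are decompositions $\fd_j$ of $F$, of total degree at most $3$, such that $\prod_j\Delta_{\fd_j}$ divides $\Delta_C$ and the quotient has no root of infinite order.

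If Condition~\ref{cond} fails, one can take a single decomposition, of degree one, in which $u^n$ is a polynomial.
\end{prop}

\begin{proof}
Let $\mathcal G$ be the ultrapower of $\operatorname{Gal}(\overline\KK/\KK)$. We claim that there is a $\mathcal G$-stable set $\cX$ of at most three functions $X$ as in Section~\ref{sec:dec} with the following properties.
\begin{enumerate}
\item[(a)] The fields $X^\e\theta_X$, $X\in\cX$, are independent over $\st\CC$ for all $\e\in(0,\frac12)$, except possibly for one $\e$ of infinite order.
\item[(b)] Their span contains $\theta(W_\e)$ for all but finitely many infinitesimal $\e$.
\end{enumerate}

If Condition~\ref{cond} holds, take $\cX=\{X_1,\dots,X_r\}$. The group $\mathcal G$ preserves $k$, $\cO$ and $\cE$, and commutes with the derivations. So it permutes the closed characteristic pairs, and it permutes the $X_i$ by the uniqueness in Proposition~\ref{prop:X}. Properties (a) and (b) follow from Lemma~\ref{lem:indep} and Proposition~\ref{prop:span}.

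If Condition~\ref{cond} fails, then after discarding at most two values of $\e$, all the forms in the spaces $W_\e$ with $\e$ infinitesimal are proportional. Infinitely many of these spaces are non-zero, by Lemma~\ref{lem:local} and Remark~\ref{rem:equi}. Lemma~\ref{lem:pencil} and~\eqref{eq:thetaX} then give a polynomial $X$ such that $\cX=\{X\}$ works. This proves the claim.

Each orbit in $\cX$ with $I(X)\neq\emptyset$ defines a decomposition $\fd_j$, whose degree is the size of the orbit. For $\e\in(0,\frac12)$, let $m(\e)$ be the number of orbits with $\e\in I(X)$. If $\e$ has order $N$, then $m(\e)$ is the multiplicity of $\Phi_N$ in $\prod_j\Delta_{\fd_j}$.

Suppose that $\e$ is not exceptional in (a). The forms given by Lemma~\ref{lem:trace} for different orbits are then independent, so $\dim W_\e\geq m(\e)$. Every $N\geq3$, finite or infinite, is the order of such an $\e$. By Lemma~\ref{lem:local}, $\prod_j\Delta_{\fd_j}$ divides $\Delta_C$.

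Now let $N$ be infinite. By Remark~\ref{rem:equi} there is an infinitesimal $\e>0$ of order $N$ which is exceptional neither in (a) nor in (b). Write $\theta\in\theta(W_\e)$ as $\sum_{X\in\cX}c_XX^\e\theta_X$. The group $\mathcal G$ fixes $\theta$ and permutes the lines spanned by the $X^\e\theta_X$, so by (a) it permutes the summands. Hence $\theta$ is determined by one summand in each orbit. Moreover, the summand of $X$ is fixed by the stabilizer of $X$, so it is defined over $\KK(X)$. By~\eqref{eq:thetaX}, $c_X\neq0$ then implies $\e\in I(X)$. Thus $\dim W_\e\leq m(\e)$, and $\Phi_N$ does not divide the quotient.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose that for every $\nu$ there is a curve $C_\nu$ for which the statement fails with $N_0=\nu$. Then $\Delta_{C_\nu}$ has a root of order greater than $\nu$, since otherwise $r=0$ would do. In particular $d_\nu\to\infty$, and Proposition~\ref{prop:limit} applies. For almost all $\nu$ it gives decompositions of $F_\nu$ of total degree at most $3$ and a factorization $\Delta_{C_\nu}=Q_\nu\prod_j\Delta_{\fd_{j,\nu}}$. By the choice of $C_\nu$, the polynomial $Q_\nu$ has a root of order $N_\nu>\nu$. The class of $(N_\nu)$ is infinite, which contradicts Proposition~\ref{prop:limit}.
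\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:irr}]
Since $\Delta_C(1)=1$, no root of $\Delta_C$ has prime power order. If $\fd$ is of type $A_{n-1}$ with $n$ even, or of type $D_{n+1}$, then $\Delta_\fd$ either equals $1$ or has such a root. This gives the formula. If $\Delta_C=\Phi_N$ with $N>N_0$, then $\Phi_N=(t^n+1)/(t+1)$ for some odd $n$, so $n$ is prime and $N=2n$. The converse is Example~\ref{ex:torus}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:oka}]
Suppose that for some $c>0$ there are curves $C_\nu$ as in the statement, with roots of orders $N_\nu>\nu$, for which the assertion on the torus type fails. By Lemma~\ref{lem:mu}, Condition~\ref{cond} does not hold for this sequence. So Proposition~\ref{prop:limit} gives a decomposition $\fd$ of degree one with $\Phi_N\mid\Delta_\fd\mid\Delta_C$. As in the previous proof it has the form $F=v^2-u^{n'}$ with $n'$ odd, and hence $N=2n$ with $n\mid n'$. Since $u^{n'}$ is a polynomial, the rational functions $u$ and $v$ are polynomials. Thus $C_\nu$ is of torus type $(2,N_\nu/2)$ for almost all $\nu$, a contradiction.

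Finally, if $F=v^2-u^n$ is irreducible, the pencil $[v^2:u^n]$ has a reduced irreducible member, so its generic fiber is connected. It defines an orbifold morphism from $\PP^2\setminus C$ onto an affine line with two points of orders $2$ and $n$. The induced homomorphism to $\ZZ_2*\ZZ_n$ is therefore surjective, see~\cite[\S2.3]{CE}.
\end{proof}

We finish with the examples announced in the Introduction. They are obtained by making the three decompositions of Example~\ref{ex:Hirano} conjugate to each other.

\begin{exam}\label{ex:new}
Let $p\geq5$ be prime. Write
$$q(z_1^p,z_2^p,z_3^p)=\Psi(e_1,e_2,e_3),$$
where the $e_i$ are the elementary symmetric functions of $z_1,z_2,z_3$. Let $g_1,g_2,g_3\in R$ be generic forms of degrees $1,2,3$, and let $C$ be the curve of degree $2p$ defined by $F=\Psi(g_1,g_2,g_3)$.

We first determine the singularities. Away from the origin, the cone $q(z_1^p,z_2^p,z_3^p)=0$ is singular along the lines spanned by $(0,1,\zeta)$ with $\zeta^p=1$ and their permutations, with transversal type $A_{p-1}$. The quotient map by the symmetric group is \'etale outside the mirrors $z_i=z_j$. On the mirror $z_1=z_2$ the equation becomes $z_3^p(z_3^p-4z_1^p)=0$. Near a non-zero solution, $z_1+z_2$, $(z_1-z_2)^2$ and $z_3$ are coordinates on the quotient. The derivative of $\Psi$ with respect to the second one is non-zero if $z_3=0$, and the derivative with respect to the third is non-zero otherwise. So, away from the origin, $\{\Psi=0\}$ is singular exactly along the $\frac{p-1}2$ curves
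$$e_3=0,\qquad e_1^2=(2+\zeta+\zeta^{-1})e_2,\qquad\zeta^p=1,\ \zeta\neq1 .$$
By generic transversality, $C$ has exactly $3(p-1)$ singular points, all of type $A_{p-1}$. They form the complete intersection of the smooth cubic $\{g_3=0\}$ with a curve of degree $p-1$. They are unibranch, so $C$ is irreducible. Note that $\mu(C)=3(p-1)^2=\frac34(d-2)^2$.

By~\cite{Lib82,Lib83}, $\Delta_C=\Phi_{2p}^s$, where $s$ is the superabundance of the curves of degree $p-1$ through $\Sing C$ (see also~\cite[\S3]{Cogolludo}). The Koszul resolution of the complete intersection gives $s=1$. Thus $C$ has the same degree and the same Alexander polynomial as the curve of Example~\ref{ex:torus} with $n=p$.

If $z_1,z_2,z_3$ are the roots of $T^3-g_1T^2+g_2T-g_3$, then
$$F=(z_2^p+z_3^p-z_1^p)^2-4(z_2z_3)^p$$
is a decomposition over the cubic extension $\KK(z_1)$. However, there is no decomposition $F=v^2-u^p$ over $\KK$. If there were one, Lemma~\ref{lem:trace} would give the proportional holomorphic forms $\omega_{1/p}(u^p/F)$ and $\omega_{2/p}(u^p/F)$. By Lemma~\ref{lem:pencil} and~\eqref{eq:s}, $u$ and $v$ would be polynomials, of degrees $2$ and $p$. Each of their common zeros is a double point of $C$, so $\{v=0\}$ is smooth there, and the point is of type $A_{ip-1}$, where $i$ is the intersection multiplicity of $u$ and $v$. Hence $i=1$, and the conic $\{u=0\}$ contains $2p>6$ points of the smooth cubic $\{g_3=0\}$. This is impossible.
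\end{exam}

\begin{rem}
The hypothesis on the singularities is used in an essential way, in particular in Lemmas~\ref{lem:local}, \ref{lem:class} and~\ref{lem:ann}. Our arguments do not cover curves with arbitrary singularities, and they give no information on the factor $Q$ beyond the orders of its roots.
\end{rem}

\end{document}
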